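\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{ex}[Def]{Example}
\newtheorem{rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{thm}[Def]{Theorem}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}

\newcommand{\id}{\operatorname{id}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GW}{\operatorname{GW}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Type}{\operatorname{Type}}
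\newcommand{\shHom}{\mathscr{H}\!om}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\ttt}{\mathbf{t}}

\title[An arithmetic count of torsion points]{An arithmetic count of torsion points on polarized abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Kummer's conjecture that his signed count of the $2$-torsion points on a real principally polarized abelian variety extends to an identity in the Grothendieck--Witt group of any field of characteristic different from two. More generally, we count the kernel of $2\lambda$ for an arbitrary polarization $\lambda$ in every characteristic. The count comes from an explicit isometry that exists over any base scheme. We also count $m$-torsion points and determine for which degrees of the polarization this count is invariant. As an application we obtain arithmetic counts of theta characteristics and of contact hyperplanes to canonical curves.
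\end{abstract}
\maketitle

\section{Introduction}
The number of solutions of an enumerative problem that are rational over a given field $k$ usually changes with the parameters of the problem. In $\A^1$-enumerative geometry \cite{Lev,KW} invariance is restored by weighting each solution with a symmetric bilinear form. The total lies in the Grothendieck--Witt group $\GW(k)$. Its rank is the classical count, and for $k=\R$ its signature is a signed count of the real solutions. Kummer attached a square class $q_2(a)$ to each $2$-torsion point $a$ of a principally polarized abelian variety $A$ of dimension $g$, and showed that over $\R$ the resulting signs add up to $2^g$ \cite[Theorem~4.2]{Kum}. He conjectured \cite[Conjecture~8.2]{Kum} that over every field of characteristic different from two
\begin{equation}\label{eq:conj}
 \sum_{a\in A_2}\Tr_{\kappa(a)/k}\langle q_2(a)\rangle=2^{g-1}\bigl((2^g+1)\langle1\rangle+(2^g-1)\langle-1\rangle\bigr).
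\end{equation}
He verified this for $g=1$, and in the case that all $2$-torsion points are rational and every binary form over $k$ is universal \cite[\S8.3]{Kum}. Apart from real closed fields, we know of no other cases in the literature.

In this article we prove the conjecture (Corollary~\ref{cor:conj}) and then remove both of its hypotheses. For a polarization $\lambda$ of any degree $d^2$, the scheme to be counted is the kernel of $2\lambda$. Over every field, including fields of characteristic two, its count is
\begin{equation}\label{eq:tn}
 \ttt_n:=n\langle1\rangle+\binom n2\bigl(\langle1\rangle+\langle-1\rangle\bigr)
\end{equation}
with $n=2^gd$ (Corollary~\ref{cor:allchar}). This is a consequence of an isometry of symmetric bilinear bundles that holds for every ample line bundle on every abelian scheme (Theorem~\ref{thm:family}). We also count the $m$-torsion points in characteristic prime to $2m$. The result is $\ttt_{m^g}$ whenever $m$ or $d$ is odd (Theorem~\ref{thm:mtors}). If both are even, then the count is not invariant, and we compute it exactly over $\R$ (Proposition~\ref{prop:real}). Finally, we split the count \eqref{eq:conj} according to the parity of theta characteristics (Theorem~\ref{thm:theta}). This extends Kummer's signed count of the contact hyperplanes of a canonical curve, taken relative to a fixed contact hyperplane, to all fields of characteristic different from two (Corollary~\ref{cor:contact}).

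The starting point is that $\ttt_n$ is the class of the trace form on $n\times n$ matrices. We regard a point $a$ as the reflection $x\mapsto a-x$. The reflections that preserve an ample line bundle $L$ yield an orthogonal basis of $\End H^0(A,L)$, and for a suitable $L$ the squares of the basis elements are Kummer's weights (Section~\ref{sec:refl}). The orthogonality rests on Mumford's theory of theta groups \cite{Mum66,MumAV}. Over $\C$ such bases are known as phase point operators \cite{Woo}. Galois equivariant bases of a matrix algebra indexed by torsion points were used for descent on elliptic curves in \cite{CFOSS}.

\subsection{Conventions}
We write $k_s$ for a separable closure of $k$. Abelian varieties have dimension $g\geq1$, and $A_m$ is the kernel of multiplication by $m$. A sum over a finite $k$-scheme runs over its closed points $a$, with residue fields $\kappa(a)$. We define $\GW(k)$ by means of nondegenerate symmetric bilinear forms. The class of $(x,y)\mapsto cxy$ is $\langle c\rangle$, we put $\HH=\langle1\rangle+\langle-1\rangle$, and $\Tr_{K/k}$ is composition with the field trace. Statements of \cite{Kum} are numbered as in its first arXiv version.

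\section{Preliminaries on abelian varieties and trace forms}
Let $A$ be an abelian variety over $k$ and let $\cP$ be the normalized Poincar\'e bundle on $A\times A^\vee$. An ample line bundle $L$ with $h^0(L)=n$ defines the polarization $\phi_L\colon a\mapsto[t_a^*L\otimes L^{-1}]$ of degree $n^2$ \cite[\S16]{MumAV}. For a polarization $\lambda$ of degree $d^2$ we put
\[
 L_\lambda=(\id,\lambda)^*\cP .
\]
This bundle is ample and symmetric, and $\phi_{L_\lambda}=2\lambda$ \cite[Proposition~6.10]{GIT}. Hence $h^0(L_\lambda)=2^gd$. If $\lambda=\phi_M$, then $L_\lambda\cong M\otimes[-1]^*M$. We use the same notation for abelian schemes.

\subsection{Theta groups}\label{sec:thetagroup}
For $c\in(\ker\phi_L)(k_s)$, an isomorphism $t_c^*L\to L$ induces an automorphism $T_c$ of $H^0(A,L)\otimes k_s$. It is unique up to a scalar, and $T_cT_{c'}$ is a multiple of $T_{c+c'}$. The commutators $T_cT_{c'}T_c^{-1}T_{c'}^{-1}\in k_s^\times$ define a bilinear pairing. For every prime $\ell\neq\Char(k)$ this pairing is nondegenerate on the $\ell$-primary part of $\ker\phi_L$ \cite[\S23]{MumAV}. We combine this with the following standard fact.

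\begin{lem}\label{lem:heis}
Let $H$ be a finite abelian group and let $B\ne0$ be a $k_s$-algebra spanned by units $\epsilon_c$, $c\in H$, with $\epsilon_c\epsilon_{c'}\in k_s^\times\epsilon_{c+c'}$. Assume that the commutator pairing on $H$ is nondegenerate. Then $B$ is central simple of dimension $|H|$, and for $c\neq0$ the element $\epsilon_c$ has trace zero in every finite dimensional representation of $B$.
\end{lem}

\begin{proof}
The group $H$ acts on $B$ by conjugation, and the $\epsilon_c$ are eigenvectors for distinct characters. So they are linearly independent, the centre is $k_s\epsilon_0$, and every nonzero two-sided ideal contains one of them. For $c\neq0$ the element $\epsilon_c$ is conjugate to $\zeta\epsilon_c$ for some scalar $\zeta\neq1$.
\end{proof}

\subsection{Kummer's pairing}
Let $F/k$ be a field extension, $x\in A(F)$ and $\alpha\in A_2^\vee(F)$. We view $\alpha$ as a line bundle trivialized at $0$. There is a unique isomorphism $\psi\colon\alpha^{\otimes2}\to\cO$ that respects this trivialization. For a generator $v$ of the fibre of $\alpha$ at $x$ we put
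\[
 b(x,\alpha)=\psi(v\otimes v)\in F^\times/(F^\times)^2 .
\]
If $\alpha=\cO(D)$, where $D$ avoids $0$ and $x$, and if $\divv(f)=2D$, then $b(x,\alpha)=f(x)/f(0)$. So $b$ is the pairing $b_2$ of \cite[\S3]{Kum}, except that $x$ need not be a torsion point. Clearly $b$ is linear in $\alpha$, and
\begin{equation}\label{eq:funct}
 b(\varphi(x),\alpha)=b(x,\varphi^*\alpha)
\end{equation}
for every homomorphism $\varphi$ of abelian varieties. The pullback of $\alpha$ under addition $A\times A\to A$ is $\alpha\boxtimes\alpha$, so \eqref{eq:funct} shows that $b$ is also linear in $x$.

\begin{Def}
Let $\lambda$ be a polarization and $a\in A_m(F)$. We put $q_m(a)=b(a,\frac m2\lambda(a))$ if $m$ is even, and $q_m(a)=1$ if $m$ is odd.
\end{Def}

For $m=2$ this is the weight in \eqref{eq:conj}. In \cite[\S8.2]{Kum} the class $\langle q_2(a)\rangle$ is written as $\deg_a^{\A^1}(\id,\lambda(a))$. For every even $m$, the weight $q_m(a)$ is Kummer's $b_m(a,\lambda(a))$ taken modulo squares.

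\subsection{The trace form of a matrix algebra}
Consider the form $\tr(xy)$ on $M_n(k)$. Each matrix unit $E_{ii}$ spans an orthogonal summand $\langle1\rangle$, and each pair $E_{ij},E_{ji}$ with $i<j$ spans a hyperbolic plane. So in every characteristic its class is the element $\ttt_n$ from \eqref{eq:tn}. In particular $\ttt_n\ttt_{n'}=\ttt_{nn'}$. If $\Char(k)\neq2$, then the relations $2\langle2\rangle=2\langle1\rangle$ and $\langle c\rangle\HH=\HH$ give
\begin{equation}\label{eq:two}
 \langle2^j\rangle\,\ttt_{2^j}=\ttt_{2^j}\qquad\text{for all }j\geq0 .
\end{equation}

\begin{lem}\label{lem:frame}
Let $n$ be invertible in $k$ and let $Z$ be a finite \'etale $k$-scheme of degree $n^2$. Let $z\mapsto u_z$ be a Galois equivariant map $Z(k_s)\to M_n(k_s)$. Assume that each $u_z^2$ is a nonzero scalar $w(z)$ and that $\tr(u_zu_{z'})=0$ for $z\neq z'$. Then the $u_z$ form a basis of $M_n(k_s)$ and
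\[
 \sum_{z\in Z}\Tr_{\kappa(z)/k}\langle n\,w(z)\rangle=\ttt_n .
\]
\end{lem}

\begin{proof}
Identify $\cO(Z)$ with the equivariant functions $Z(k_s)\to k_s$. The left-hand side is the class of the nondegenerate form $(h,h')\mapsto\sum_{z\in Z(k_s)}n\,w(z)h(z)h'(z)$. This form is the pullback of $\tr(xy)$ under
\begin{equation}\label{eq:frame}
 \cO(Z)\to M_n(k),\quad h\mapsto\sum_{z\in Z(k_s)}h(z)u_z .
\end{equation}
Hence \eqref{eq:frame} is injective. Both spaces have dimension $n^2$, so it is an isometry.
\end{proof}

\section{Reflections that preserve a line bundle}\label{sec:refl}
In this section $\pi\colon A\to S$ is an abelian scheme over an arbitrary base. For $a\in A(S)$ we consider the involution
\[
 r_a\colon A\to A,\quad x\mapsto a-x .
\]
We say that $r_a$ \emph{preserves} a line bundle $M$ if $r_a^*M\cong M$ locally on $S$. In this case
\[
 N(M,a)=\pi_*\shHom(r_a^*M,M)
\]
is a line bundle on $S$. It carries the nondegenerate bilinear form
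\[
 w(u,u')=u\circ r_a^*u'\in\pi_*\shHom(M,M)=\cO_S ,
\]
which is symmetric because the rank is one. The pair $(N(M,a),w)$ is compatible with base change and with tensor products in $M$. A local section $u$ of $N(M,a)$ acts on $\pi_*M$ by $U_u(s)=u(r_a^*s)$, and
\begin{equation}\label{eq:square}
 U_u^2=w(u,u)\cdot\id .
\end{equation}

Now let $L$ be relatively ample, with $V=\pi_*L$ of rank $n$. Let $c_L\in A^\vee(S)$ be the class of $[-1]^*L\otimes L^{-1}$. Since $r_a=[-1]\circ t_{-a}$, the class of $r_a^*L\otimes L^{-1}$ is $c_L-\phi_L(a)$. The reflections preserving $L$ are therefore parametrized by
\[
 Z(L)=\phi_L^{-1}(c_L),
\]
which is finite and locally free of degree $n^2$ over $S$. Note that $Z(L_\lambda)=\ker(2\lambda)$. Applying the above construction to the tautological point, we obtain a line bundle $N$ on $Z(L)$ with a form $w$.

Suppose that $S=\Spec(k)$. Then $N$ is trivial, and a generator gives a Galois equivariant family of operators $U_a$ on $V\otimes k_s$ indexed by $a\in Z(L)(k_s)$. We write $w(a)$ for the scalar $U_a^2$. At a closed point $a$ its class in $\kappa(a)^\times/(\kappa(a)^\times)^2$ does not depend on the generator. From $r_{a'}\circ r_a=t_{a'-a}$ we get
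\begin{equation}\label{eq:product}
 U_aU_{a'}\in k_s^\times\cdot T_{a'-a}.
\end{equation}

The next proposition connects this construction with Kummer's pairing.

\begin{prop}\label{prop:weight}
Let $\lambda$ be a polarization of $A/S$ and let $a\in A(S)$ with $2\lambda(a)=0$. Let $\alpha$ be the line bundle of class $\lambda(a)$, trivialized along $0$, and let $\psi\colon\alpha^{\otimes2}\to\cO_A$ be the isomorphism that respects this trivialization. Then
\[
 (N(L_\lambda,a),w)\cong(a^*\alpha,a^*\psi).
\]
In particular, over a field we have $w(a)=b(a,\lambda(a))$ modulo squares.
\end{prop}

\begin{proof}
We first replace $L_\lambda$ by $\alpha$. Let $\mathcal B=(\id\times\lambda)^*\cP$ and let $s$ exchange the factors of $A\times_SA$. As $\lambda$ is symmetric, there is an isomorphism $v\colon s^*\mathcal B\to\mathcal B$ which is the identity along $(0,0)$. The composite $v\circ s^*v$ is a function on $S$, so it equals $1$. The map $j=(\id,r_a)\colon A\to A\times_SA$ satisfies $j\circ r_a=s\circ j$. Thus $r_a$ preserves $M=j^*\mathcal B$, and $j^*v$ is a generator of $N(M,a)$ with $w(j^*v,j^*v)=1$. Since $\lambda\circ r_a=\lambda(a)-\lambda$ and $\cP$ is linear in the second variable, we have $M\cong\alpha\otimes L_\lambda^{-1}$. It follows that $N(L_\lambda,a)$ and $N(\alpha,a)$ are isometric.

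Let $u\colon r_a^*\alpha\to\alpha$ be a local generator of $N(\alpha,a)$. There is a unit $c$ on the base with
\begin{equation}\label{eq:c}
 \psi\circ u^{\otimes2}=c\cdot r_a^*\psi .
\end{equation}
The fixed scheme of $r_a$ is $[2]^{-1}(a)$. On it $u$ is multiplication by a function $h$, and both $c$ and $w(u,u)$ restrict to $h^2$. The fixed scheme is faithfully flat over $S$, so $c=w(u,u)$.

Restriction to the zero section identifies $N(\alpha,a)$ with the dual of $a^*\alpha$, and it turns \eqref{eq:c} into $(0^*u)^{\otimes2}=w(u,u)\cdot a^*\psi$. This says that $w$ is the form dual to $a^*\psi$. A nondegenerate symmetric form is isometric to its dual, which finishes the proof.
\end{proof}

\section{An arithmetic count of torsion points}
\subsection{Kummer's conjecture}
We begin with the case that $Z(L)$ is \'etale over a field $k$.

\begin{thm}\label{thm:etale}
Let $L$ be an ample line bundle on an abelian variety over $k$ such that $n=h^0(L)$ is invertible in $k$. Then the operators $U_a$ form an orthogonal basis of $\End(V)\otimes k_s$ for the trace form, and
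\[
 \sum_{a\in Z(L)}\Tr_{\kappa(a)/k}\langle n\,w(a)\rangle=\ttt_n .
\]
In particular, if $\lambda$ is a polarization of degree $d^2$ and $2d$ is invertible in $k$, then
\[
 \sum_{a\in\ker(2\lambda)}\Tr_{\kappa(a)/k}\langle2^gd\cdot b(a,\lambda(a))\rangle=\ttt_{2^gd}.
\]
\end{thm}

\begin{proof}
The commutator pairing on $\ker\phi_L$ is nondegenerate. By \eqref{eq:product} and Lemma~\ref{lem:heis} we have $\tr(U_aU_{a'})=0$ for $a\neq a'$. In view of \eqref{eq:square}, Lemma~\ref{lem:frame} gives the first statement. The second is the case $L=L_\lambda$, by Proposition~\ref{prop:weight}.
\end{proof}

\begin{cor}\label{cor:conj}
The identity \eqref{eq:conj} holds for every principally polarized abelian variety over every field of characteristic different from two.
\end{cor}

\begin{proof}
Take $d=1$ in Theorem~\ref{thm:etale}, multiply by $\langle2^g\rangle$ and use \eqref{eq:two}. The right-hand side of \eqref{eq:conj} is $\ttt_{2^g}$.
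\end{proof}

\subsection{Points of higher order}
We now count $A_m$. The factor $m^g$ below is the Jacobian determinant of multiplication by $m$. We need a remark on involutions.

\begin{lem}\label{lem:inv}
If $h$ is odd, then every automorphism $\delta$ of the $k$-algebra $M_h(k)$ with $\delta^2=\id$ is conjugation by a matrix $\gamma$ with $\gamma^2=1$.
\end{lem}

\begin{proof}
By the Skolem--Noether theorem $\delta$ is conjugation by some $\gamma$, and $\gamma^2$ is a scalar $c$. Since $c^h=\det(\gamma)^2$, this scalar is a square, and we can rescale $\gamma$.
\end{proof}

\begin{thm}\label{thm:mtors}
Let $A$ be an abelian variety of dimension $g$ over $k$ with a polarization $\lambda$ of degree $d^2$, and let $2m$ be invertible in $k$. If $m$ or $d$ is odd, then
\[
 \sum_{a\in A_m}\Tr_{\kappa(a)/k}\langle m^g\,q_m(a)\rangle=\ttt_{m^g}.
\]
\end{thm}

\begin{proof}
Let $m=m_1m_2$ with coprime factors and $m_2$ odd. Then $A_m=A_{m_1}\times A_{m_2}$, and $q_m(a_1+a_2)=q_{m_1}(a_1)$ by the bilinearity of $b$. So the form attached to $m$ is the tensor product of the forms attached to $m_1$ and $m_2$. We may thus assume that $m$ is a prime power.

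\emph{Powers of two.} Here $d$ is odd. Put $\mu=\frac m2\lambda$ and $L=L_\mu$. Then $\dim V=m^gd$, and $A_m$ is the $2$-primary part of $Z(L)=\ker(m\lambda)$. For $a\in A_m$ the scalar $U_a^2$ represents $q_m(a)$ by Proposition~\ref{prop:weight}. In particular we may assume that $\iota=U_0$ satisfies $\iota^2=1$.

By Section~\ref{sec:thetagroup} and Lemma~\ref{lem:heis}, the operators $T_c$ with $c\in A_m(k_s)$ span a central simple algebra of degree $m^g$. It is Galois stable, so it descends to a subalgebra $B\subset\End(V)$. The centralizer $C$ of $B$ is central simple of degree $d$, and $B\otimes C=\End(V)$. As $m^g$ and $d$ are coprime, both $B$ and $C$ are split.

Conjugation by $\iota$ sends $T_c$ to a multiple of $T_{-c}$. It therefore preserves $B$ and $C$. By Lemma~\ref{lem:inv} it agrees on $C$ with conjugation by some $\gamma\in C$ with $\gamma^2=1$. Then $\iota\gamma$ centralizes $C$, so it lies in $B$. By \eqref{eq:product} we have $U_a\iota\in B\otimes k_s$, and hence
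\[
 u_a:=U_a\gamma=(U_a\iota)(\iota\gamma)\in B\otimes k_s\qquad\text{for }a\in A_m(k_s).
\]
The element $\gamma$ commutes with $\iota$ and with $B$, and thus with these $U_a$. Consequently $u_au_{a'}=U_aU_{a'}$. For $a=a'$ this is the scalar $U_a^2$. For $a\neq a'$ it has reduced trace zero by Lemma~\ref{lem:heis}. Now apply Lemma~\ref{lem:frame} to $B\cong M_{m^g}(k)$.

\emph{Powers of an odd prime $\ell$.} By Springer's theorem, forms that become isometric over an extension of odd degree are isometric \cite[Chapter~VII, \S2]{Lam}. Passing to the fixed field of a Sylow subgroup, we may assume that $\Gamma=\Gal(k_s/k)$ is a pro-$2$ group. Then $\Gamma$ acts on the Tate module $\Lambda=T_\ell A$ through a finite $2$-group, and every central simple $k$-algebra of odd degree is split.

The polarization gives a nondegenerate equivariant alternating form $\omega\colon\Lambda\times\Lambda\to\Z_\ell(1)$. We claim that there is also a perfect one. After dividing by a power of $\ell$, we have $\omega\not\equiv0$ modulo $\ell$. By Maschke's theorem the radical of $\omega$ on $\Lambda/\ell\Lambda$ has a $\Gamma$-stable complement. The projector onto this complement lifts to $\End_\Gamma(\Lambda)$ by averaging, and then to an idempotent by completeness. The image of this idempotent is a stable summand $\Lambda_1\neq0$ on which $\omega$ is perfect. Thus $\Lambda=\Lambda_1\oplus\Lambda_1^\perp$, and the claim follows by induction on the rank.

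We obtain a perfect equivariant alternating pairing $e$ on $A_m(k_s)$ with values in $\mu_m$. Consider the $k_s$-algebra with basis $\epsilon_a$, $a\in A_m(k_s)$, and product $\epsilon_a\epsilon_{a'}=e(a,a')\epsilon_{a+a'}$. Its commutator pairing $e^2$ is nondegenerate. By Lemma~\ref{lem:heis}, the invariants of the semilinear action $\sigma(\epsilon_a)=\epsilon_{\sigma(a)}$ form a central simple $k$-algebra $B$ of odd degree $m^g$. So $B$ is split. The automorphism $\epsilon_a\mapsto\epsilon_{-a}$ is defined over $k$, and by Lemma~\ref{lem:inv} it is conjugation by some $\gamma\in B$ with $\gamma^2=1$. The elements $u_a=\epsilon_a\gamma$ satisfy $u_au_{a'}=\epsilon_a\epsilon_{-a'}$. This equals $1$ for $a=a'$ and has reduced trace zero otherwise. Again Lemma~\ref{lem:frame} applies.
\end{proof}

\begin{ex}
For an elliptic curve $E$ in characteristic prime to $6$, the trace form of $\cO(E_3)$ is $\langle3\rangle\ttt_3=3\langle3\rangle+3\HH$. For any abelian surface $A$ over such a field, the trace form of $\cO(A_3)$ is $45\langle1\rangle+36\langle-1\rangle$.
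\end{ex}

\subsection{Real abelian varieties}
Let $k=\R$ and identify square classes with signs. Taking signatures in Theorem~\ref{thm:etale}, we find for every polarization $\lambda$ of degree $d^2$ that
\[
 \sum_{a\in\ker(2\lambda)(\R)}b(a,\lambda(a))=2^gd .
\]
The resulting lower bound for the number of real points of $\ker(2\lambda)$ is attained for every type of polarization, by products of elliptic curves with connected real locus.

We next show that the parity hypothesis of Theorem~\ref{thm:mtors} is necessary. The argument extends the proof of \cite[Theorem~4.2]{Kum}.

\begin{prop}\label{prop:real}
Let $\lambda$ be any polarization of a real abelian variety $A$ and let $m$ be even. Then
\[
 \sum_{a\in A_m(\R)}q_m(a)=m^g\cdot\bigl|\ker\bigl(\lambda\colon\pi_0(A(\R))\to\pi_0(A^\vee(\R))\bigr)\bigr| .
\]
\end{prop}

\begin{proof}
The identity component of $A(\R)$ is isomorphic to $(\R/\Z)^g$, and the group of components is killed by $2$ \cite[\S1]{GH}. Let $A_m^0$ be the $m$-torsion of the identity component. Then every component meets $A_m(\R)$ in exactly one coset of $A_m^0$. The same holds for $A^\vee$. Write $b'$ for the pairing $b$ of $A^\vee$. Identity components are divisible, so $b$ and $b'$ depend only on the component of their first argument.

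By \eqref{eq:funct} and the symmetry of $\lambda$ we have $q_m(a)=b'(\lambda(a),\frac m2a)$. For $y\in A_m^0$ this gives
\[
 q_m(a+y)=q_m(a)\cdot b'(\lambda(a),\tfrac m2y).
\]
If $\lambda(a)$ lies in the identity component, then all these signs are $1$, and the coset of $a$ contributes $m^g$. Otherwise we claim that the character $b'(\lambda(a),-)$ of $A_2^0=\frac m2A_m^0$ is nontrivial, so that the coset contributes $0$.

For $c\in A_2^\vee(\R)$ and $z\in A_2(\R)$ we have $b(z,c)=e_2(z,c)\,b'(c,z)$, where $e_2$ is the Weil pairing \cite[Theorem~3.2]{Kum}. Hence $b'(c,z)=e_2(z,c)$ for $z\in A_2^0$. The annihilator of $A_2^0$ under $e_2$ has $2^g$ elements. It contains the $2^g$ two-torsion points of the identity component of $A^\vee(\R)$, and so it contains nothing else. The claim follows by choosing $c$ in the component of $\lambda(a)$.
\end{proof}

\begin{ex}
Let $A$ be a product of $g$ real elliptic curves, each with two real components, with the product polarization of type $(d_1,\ldots,d_g)$. For even $m$ the signed count of $A_m(\R)$ is $2^jm^g$, where $j$ is the number of even $d_i$. For curves with connected real locus it is $m^g$. So if $m$ is even, the count of $A_m$ fails to be invariant for every type of even degree.
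\end{ex}

\section{Arbitrary characteristic and arbitrary base}
Let $\pi\colon A\to S$ be an abelian scheme and let $L$ be relatively ample, with $V=\pi_*L$ of rank $n$. We no longer assume that $n$ is invertible, so $p\colon Z(L)\to S$ need not be \'etale. The field traces then have to be replaced by the trace of coherent duality. We will check identities by lifting to characteristic zero.

\begin{lem}\label{lem:lift}
\'Etale locally on $S$, the pair $(A,L)$ is the pullback of such a pair over a ring that embeds into a product of copies of $\C$.
\end{lem}

\begin{proof}
The stack of $g$-dimensional abelian schemes with a polarization of degree $n^2$ is of finite type over $\Z$, and its fibre over $\Q$ is smooth. By results of Mumford and of Norman and Oort it is flat over $\Z$. Indeed, its deformation ring at a geometric point of characteristic $\ell>0$ is cut out by $g(g-1)/2$ equations in a power series ring in $g^2$ variables over the Witt vectors \cite[Theorem~2.3.3]{Oort}. Its fibre in characteristic $\ell$ has dimension $g(g+1)/2$ \cite{NO}. So these equations and $\ell$ form a regular sequence.

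Pairs $(A,L)$ with $L$ trivialized along $0$ are parametrized by a torsor over this stack under the dual of the universal abelian scheme. Hence every affine smooth chart $\Spec(R)$ of the stack of pairs is flat and of finite type over $\Z$, with $R\otimes\Q$ reduced. Such a ring embeds into a product of copies of $\C$. Finally, locally on $S$ every $L$ can be trivialized along $0$.
\end{proof}

\subsection{The orientation}
Cup product and Serre duality give an isomorphism
\[
 \rho\colon\det\Lie(A^\vee)=\textstyle\bigwedge^gR^1\pi_*\cO_A\cong R^g\pi_*\cO_A\cong\det\Lie(A)
\]
that commutes with base change. It identifies $\phi_L^*\omega_{A^\vee/S}$ with $\omega_{A/S}$, so it is a relative orientation of $\phi_L$.

\begin{lem}\label{lem:jac}
The Jacobian determinant $\rho\circ\det(d\phi_L)$ equals $\pm n$, with a sign that depends only on $g$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:lift} we may assume that $S=\Spec(\C)$. Up to a universal sign, $d\phi_L$ is the Hodge class
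\[
 c_1(L)\in H^1(A,\Omega^1_A)=\Hom(\Lie(A),H^1(A,\cO_A)).
\]
Hodge cohomology is the exterior algebra on $H^0(A,\Omega_A^1)\oplus H^1(A,\cO_A)$. So the trace of $c_1(L)^g$ is $\pm g!\,\rho\circ\det(d\phi_L)$. By Riemann--Roch it is also $\pm g!\,n$. These signs depend only on $g$.
\end{proof}

We multiply $\rho$ by this sign, so that the Jacobian determinant is $n$.

For a finite flat morphism $f\colon X\to Y$ of smooth $S$-schemes, coherent duality provides an $\cO_Y$-linear map $\res_f\colon f_*\omega_{X/S}\to\omega_{Y/S}$. It commutes with base change on $S$ and satisfies $\res_f(h\,f^*\eta)=\tr_{X/Y}(h)\,\eta$. In coordinates it is the functional of Scheja and Storch \cite{SS} that is used to define local $\A^1$-degrees, see \cite[\S2]{BW} and \cite[\S2]{KLSW}. By means of $\rho$ we view $\res_{\phi_L}$ as a map $(\phi_L)_*\cO_A\to\cO_{A^\vee}$. Pulling back along the section $c_L$, we get
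\[
 \tau\colon p_*\cO_{Z(L)}\to\cO_S\qquad\text{with}\qquad n\cdot\tau=\tr_{Z(L)/S}.
\]

\subsection{The isometry}
Define an $\cO_S$-linear map $\Phi\colon\End(V)\to p_*N$ by requiring that
\[
 w(\Phi(x),u)=\tr(xU_u)
\]
for all local sections $u$ of $N$. Here $U_u$ is an endomorphism of $p^*V$.

\begin{thm}\label{thm:family}
For every abelian scheme $A/S$ and every relatively ample line bundle $L$, the map $\Phi$ is an isometry
\[
 \bigl(\End(V),\ \tr(xy)\bigr)\ \cong\ \bigl(p_*N,\ \tau\circ w\bigr).
\]
\end{thm}

\begin{proof}
We first show that $\tau(w(\Phi(x),\Phi(y)))=\tr(xy)$. All constructions commute with base change, and both sides are bilinear forms on a locally free module. By Lemma~\ref{lem:lift} we may therefore assume that $S=\Spec(\C)$. Then $\tau$ is $1/n$ times the sum over the points of $Z(L)$, so
\[
 \tau(w(\Phi(x),\Phi(y)))=\sum_{a\in Z(L)}\frac{\tr(xU_a)\tr(yU_a)}{n\,w(a)}=\sum_{a\in Z(L)}\frac{\tr(xU_a)\tr(yU_a)}{\tr(U_a^2)} .
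\]
This equals $\tr(xy)$, because the $U_a$ are an orthogonal basis by Theorem~\ref{thm:etale}.

Now let $S$ be arbitrary again. Both modules are locally free of rank $n^2$, and the Gram determinant of $\tr(xy)$ is a unit. The identity just proved shows that $\det(\Phi)$ is a unit.
\end{proof}

Let $S=\Spec(k)$, $L=L_\lambda$ and $Z=\ker(2\lambda)$. For the tautological point of $Z$, the bundle $a^*\alpha$ in Proposition~\ref{prop:weight} is $L_\lambda|_Z$. Choose a generator $v$ of this bundle and put $q=\psi(v\otimes v)\in\cO(Z)^\times$. This unit is well defined modulo squares, and its value at a point $a$ is $b(a,\lambda(a))$. We write $\deg_a^{\A^1}(2\lambda,q)\in\GW(k)$ for the class of the form
\[
 \cO_{Z,a}\times\cO_{Z,a}\to k,\quad(h,h')\mapsto\tau(q\,hh').
\]
It is the local $\A^1$-degree of $2\lambda$ at $a$ for the orientation $\rho$ twisted by $q$. If $2d$ is invertible, then it is the summand $\Tr_{\kappa(a)/k}\langle2^gd\cdot b(a,\lambda(a))\rangle$ of Theorem~\ref{thm:etale}.

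\begin{cor}\label{cor:allchar}
Let $A$ be an abelian variety of dimension $g$ over an arbitrary field $k$, and let $\lambda$ be an arbitrary polarization, of degree $d^2$. Then
\[
 \sum_{a\in\ker(2\lambda)}\deg_a^{\A^1}(2\lambda,q)=\ttt_{2^gd}.
\]
\end{cor}

\begin{proof}
By Proposition~\ref{prop:weight} the left-hand side is the class of $(p_*N,\tau\circ w)$. Apply Theorem~\ref{thm:family}.
\end{proof}

\begin{rem}
A principal polarization $\lambda$ has Jacobian determinant $1$ by Lemma~\ref{lem:jac}. In this case the summands are the local degrees of $[2]\colon A\to A$ twisted by $q$, and the corollary extends \eqref{eq:conj} to characteristic two. Applied to $\frac m2\lambda$, it counts $A_m$ for every even $m$ in every characteristic.
\end{rem}

\section{Theta characteristics}
Let $\Char(k)\neq2$ and let $(A,\lambda)$ be principally polarized. Let $\Theta$ be a symmetric effective divisor over $k$ that induces $\lambda$. Write $A_2^+$ and $A_2^-$ for the subschemes of $A_2$ on which the multiplicity of $\Theta$ is even and odd, respectively. We compute
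\[
 Q^\pm=\sum_{a\in A_2^\pm}\Tr_{\kappa(a)/k}\langle q_2(a)\rangle .
\]
Let $L=\cO(2\Theta)\cong L_\lambda$ and $V=H^0(A,L)$. By the theorem of the square and the seesaw principle, the divisor
\[
 \Xi=\{(x,y):x+y\in\Theta\}+\{(x,y):x-y\in\Theta\}
\]
on $A\times A$ belongs to $L\boxtimes L$. So it is cut out by a tensor $\vartheta\in V\otimes V$, unique up to a scalar. After choosing a basis of $V$ we regard $\vartheta$ as a matrix. Then $(U\otimes1)\vartheta$ is the matrix product $U\vartheta$. The following lemma is a version of classical facts on Wirtinger duality, compare \cite{MumPrym,Bea}.

\begin{lem}\label{lem:wirt}
The matrix $\vartheta$ is invertible. For $a\in A_2^\pm(k_s)$ we have $(U_a\vartheta)^t=\pm U_a\vartheta$. Moreover $\vartheta^t=\pm\vartheta$ if $0\in A_2^\pm$.
\end{lem}

\begin{proof}
We work over $k_s$. The divisor $\Xi$ is invariant under $r_a\times r_a$, so $\vartheta$ is an eigenvector of $U_a\otimes U_a$. Hence the image of $\vartheta\colon V^\vee\to V$ is stable under all $U_a$. These span $\End(V)$, so the image is $V$.

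The section $U_a\vartheta$ has divisor
\[
 \{(x,y):a-x+y\in\Theta\}+\{(x,y):a-x-y\in\Theta\}.
\]
This divisor is invariant under exchanging $x$ and $y$, so $U_a\vartheta$ is symmetric or skew-symmetric. The exchange acts trivially on the restriction of $L\boxtimes L$ to the diagonal, and by $-1$ on the conormal bundle of the diagonal. The sign is therefore $(-1)^j$, where $j$ is the order of vanishing of $U_a\vartheta$ along the diagonal. The second summand does not contain the diagonal. The first is the pullback of $\Theta$ under a smooth map whose fibre over $a$ is the diagonal. Thus $j=\mult_a\Theta$. For $a=0$ the divisor is $\Xi$ itself, which gives the last statement.
\end{proof}

\begin{thm}\label{thm:theta}$\,$
\begin{enumerate}[(i)]
\item If $\mult_0\Theta$ is odd, then
\[
 Q^-=2^{g-1}\langle1\rangle+2^{g-1}(2^{g-1}-1)\HH,\qquad Q^+=2^{g-1}\langle1\rangle+2^{2g-2}\HH .
\]
\item If $\mult_0\Theta$ is even, then $\vartheta$ is a nondegenerate symmetric form of rank $2^g$, and
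\[
 Q^-=\langle-2^{g-1}\rangle\textstyle\bigwedge^2\vartheta,\qquad Q^+=2^g\langle1\rangle+\langle2^{g-1}\rangle\bigwedge^2\vartheta .
\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $W^\pm=\{x\in\End(V):(x\vartheta)^t=\pm x\vartheta\}$, so that $\End(V)=W^+\oplus W^-$. By Lemma~\ref{lem:wirt} the isometry \eqref{eq:frame} defined by the $U_a$ maps $\cO(A_2^\pm)$ into $W^\pm$, and hence onto $W^\pm$. So $\langle2^g\rangle Q^\pm$ is the class of the trace form on $W^\pm$.

In case (i) choose a basis in which $\vartheta=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$, with blocks of size $h=2^{g-1}$. Then $W^\pm$ consists of the matrices
\[
 x=\begin{pmatrix}x_1&x_2\\x_3&\mp x_1^t\end{pmatrix}\quad\text{with }x_2^t=\pm x_2,\ x_3^t=\pm x_3,
\]
and $\tr(x^2)=2\tr(x_1^2)+2\tr(x_2x_3)$. The second term is hyperbolic of rank $h(h\pm1)$. Using \eqref{eq:two} we obtain
\[
 Q^\pm=\langle2^{g+1}\rangle\ttt_h+\tfrac12h(h\pm1)\HH=\ttt_h+\tfrac12h(h\pm1)\HH ,
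\]
as claimed.

In case (ii) choose a basis in which $\vartheta$ is diagonal with entries $c_i$. Then $\bigwedge^2\vartheta=\sum_{i<j}\langle c_ic_j\rangle$. The matrices $(E_{ij}\pm E_{ji})\vartheta^{-1}\in W^\pm$ for $i<j$, together with the $E_{ii}\in W^+$, form an orthogonal basis of $\End(V)$. The traces of their squares are $\pm2/(c_ic_j)$ and $1$, respectively. The claim follows because $2^g\langle2^g\rangle=2^g\langle1\rangle$.
\end{proof}

\begin{ex}
If $\vartheta$ is hyperbolic, then the formulas in (ii) reduce to those in (i). In general the counts in (ii) are not invariant. Take the elliptic curve $y^2=f(x)$ with $f$ monic, and $\Theta=(e,0)$ for a rational root $e$ of $f$. Then $A_2^-=\Theta$ and $Q^-=\langle f'(e)\rangle$, by the computation of $q_2$ in \cite[\S8.3]{Kum}. Every square class occurs in this way.
\end{ex}

\begin{cor}\label{cor:odd}
Let $X$ be a smooth projective geometrically irreducible curve of genus $g\geq1$ over $k$, and let $\nu$ be an odd theta characteristic whose class is $k$-rational. Then
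\[
 \sum_{\eta\text{ odd theta characteristic}}\Tr_{\kappa(\eta)/k}\langle q_2(\eta-\nu)\rangle=2^{g-1}\langle1\rangle+2^{g-1}(2^{g-1}-1)\HH .
\]
\end{cor}

\begin{proof}
The divisor $\Theta=\{a:h^0(\nu+a)>0\}$ on the Jacobian is symmetric and defined over $k$. Riemann's singularity theorem, valid in every characteristic \cite{Kem}, states that $\mult_a\Theta=h^0(\nu+a)$. So the sum is $Q^-$, and Theorem~\ref{thm:theta}(i) applies.
\end{proof}

\section{Contact hyperplanes}
Let $\Char(k)\neq2$, and let $X\subset\pp^{g-1}$ be a smooth canonically embedded curve over $k$. A hyperplane is a \emph{contact hyperplane} if it cuts out twice a divisor on $X$. We assume that there are only finitely many of them over an algebraic closure. Then $h^0(\eta)\leq1$ for every theta characteristic $\eta$, and contact hyperplanes correspond Galois equivariantly to odd theta characteristics.

\begin{Def}
Let $H,H_0$ be contact hyperplanes defined over a field $F$, and let $f$ be the quotient of linear forms defining them. Write $\divv(f)=2\sum_Pn_PP$ on $X_F$. Let $c_P\in\kappa(P)^\times$ be the leading coefficient of $f$ with respect to a uniformizer at $P$. We put
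\[
 \Type(H,H_0)=\prod_P\operatorname{Nm}_{\kappa(P)/F}(c_P)^{n_P}\in F^\times/(F^\times)^2 .
\]
\end{Def}

This does not depend on the uniformizers, since $f$ has even order everywhere. It does not depend on the scaling of $f$, since $\sum n_PP$ has degree zero. For $F=\R$ it is the type introduced in \cite[\S7]{Kum}.

\begin{cor}\label{cor:contact}
If $H_0$ is a contact hyperplane defined over $k$, then
\[
 \sum_{H\text{ contact hyperplane}}\Tr_{\kappa(H)/k}\langle\Type(H,H_0)\rangle=2^{g-1}\langle1\rangle+2^{g-1}(2^{g-1}-1)\HH .
\]
\end{cor}

\begin{proof}
Let $F=\kappa(H)$ and $D=\sum n_PP$. The class of $D$ is $\eta-\nu$, where $\eta$ and $\nu$ correspond to $H$ and $H_0$. By Corollary~\ref{cor:odd} it suffices to show that $\Type(H,H_0)=q_2([D])$. Choose a rational function $h$ on $X_F$ that has order $n_P$ at each point $P$ in the support of $D$. Then $D'=D-\divv(h)$ is disjoint from $D$. By \cite[Theorem~3.11]{Kum} the class $q_2([D])$ is represented by $f(D')$. That theorem assumes a rational point on $X$. This is no restriction, because the square classes of $F$ inject into those of the function field of $X_F$.

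By Weil reciprocity the norms of the tame symbols of $f$ and $h$ have product $1$. At a point $P$ in the support of $D$ the symbol is $(f/h^2)(P)^{n_P}$, which agrees with $c_P^{n_P}$ modulo squares. The remaining points contribute $f(D')^{-1}$. Hence $f(D')$ represents $\Type(H,H_0)$.
\end{proof}

\begin{ex}
For a smooth plane quartic with a rational bitangent, the count of the $28$ bitangents is $16\langle1\rangle+12\langle-1\rangle$. Larson and Vogt \cite{LV} obtained $15\langle1\rangle+12\langle-1\rangle$ for the $27$ bitangents other than $H_0$, with differently defined weights. For a canonical curve of genus four on a smooth quadric with a rational tritangent plane, the count of the $120$ tritangent planes is $64\langle1\rangle+56\langle-1\rangle$.
\end{ex}

\end{document}
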